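\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}

\title[Fractional Alt--Phillips problem]{The free boundary in the fractional Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative minimizers of the energy associated with $(-\Delta)^s u=-\gamma u^{\gamma-1}$ in $\{u>0\}\subset\R^n$, where $0<s,\gamma<1$. Flat free boundaries were known to be $C^{1,\theta}$ when $\gamma$ is close to $0$.

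We prove that they are real analytic for all $s$ and $\gamma$. It follows that the free boundary of every minimizer is analytic outside a closed set of dimension at most $n-2$, and has locally finite $\cH^{n-1}$ measure. The proof adapts a strategy of Allen, Kriventsov and Shahgholian. A comparison with the Kelvin transform gives a cone of monotonicity. A hodograph transform relative to the half-space solution then produces a weighted equation with an edge of codimension two, for which we prove Schauder estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the nonlocal one-phase problem
\begin{equation}\label{e:nonlocal}
(-\Delta)^s u=-\gamma u^{\gamma-1}\quad\text{in }\{u>0\},\qquad u\ge0,
\end{equation}
with $0<s<1$ and $0<\gamma<1$. After the Caffarelli--Silvestre extension \cite{CS}, and up to a constant factor, this is the Euler--Lagrange equation of
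\begin{equation}\label{e:J}
J(U,\Omega)=\frac12\int_{\Omega}y^{1-2s}|\nabla U|^2\,dx\,dy+\int_{\Omega\cap\{y=0\}}U^\gamma\,dx,\qquad \Omega\subset\R^n\times[0,\infty).
\end{equation}
It is the fractional version of the Alt--Phillips problem \cite{AP}. The endpoint $\gamma=0$ is the thin one-phase problem \cite{CRS}, and the endpoint $\gamma=1$ is a fractional obstacle problem \cite{CSS}.

Yang \cite{Y} proved that minimizers grow exactly like $r^{2s/(2-\gamma)}$ away from the free boundary. Much less is known about the free boundary itself. Wu \cite{Wu} obtained a Weiss monotonicity formula and proved that flat free boundaries are $C^{1,\theta}$ provided $\gamma<\gamma_0$, where $\gamma_0$ is a small constant. To our knowledge, the regularity of flat free boundaries has remained open for all other exponents, and higher regularity has remained open for every $\gamma\in(0,1)$. We settle both questions for minimizers.

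The neighboring problems are far better understood. For $\gamma=0$, flat free boundaries are $C^{1,\theta}$ by \cite{DR,DSS}; see \cite{DS2} for smoothness when $s=1/2$, and \cite{DS1,EKPSS} for the singular set. For the local Alt--Phillips problem, $C^{1,\theta}$ regularity goes back to \cite{AP}, and smoothness is proved in \cite{AKS,RR,CT}. Wu's proof adapts the viscosity method of \cite{DSS}. One obstruction to going further appears on linearizing \eqref{e:nonlocal} at the half-space solution, which gives the operator $(-\Delta)^s-c\,x_n^{-2s}$ with $c>0$. The potential scales like the leading term and has the wrong sign for the maximum principle. It is a small perturbation when $\gamma$ is small, but not in general.

We follow instead the route that Allen, Kriventsov and Shahgholian \cite{AKS} took for the local equation $\Delta u=f(u)$. They obtain monotonicity by comparing a minimizer with its Kelvin transform, an idea that originates in \cite{SW}. They then flatten the free boundary by a hodograph transform taken relative to the one-dimensional solution, after which $f$ enters only through a weight. Neither step is affected by the sign or size of the potential above.

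In our problem the model solution $H$ depends on two variables. The resulting weight $y^{1-2s}H_{x_n}^2$ behaves like $y^{1-2s}$ over the positivity set and like $y^{1+2s}$ over the zero set, and the two regimes meet along an edge of codimension two. The estimates of \cite{AKS} and \cite{TTV} do not apply at this edge. Our main analytic step is a Schauder estimate there. It rests on the fact that the only homogeneous solutions of degree at most one are constants and linear functions of the variables along the edge.

Several further ideas are borrowed. For $\gamma=0$, our change of unknown is the domain variation of De Silva and Roquejoffre \cite{DR}, who use it within a viscosity argument. Carducci and Tortone \cite{CT} treat the local problem through Schauder estimates for a degenerate quasilinear Neumann problem. The passage from Schauder estimates to analyticity is Angenent's parameter trick \cite{An}, which Koch, R\"uland and Shi \cite{KRS} applied to the fractional obstacle problem.

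\subsection{Assumptions and notation}

We fix $n\ge2$ and $s,\gamma\in(0,1)$. Constants depend only on these unless we say otherwise. Set
\[
a=1-2s,\qquad \beta=\frac{2s}{2-\gamma},\qquad N=n+\beta\gamma,\qquad f(u)=\gamma u^{\gamma-1}.
\]
Note that $s<\beta<2s$ and $\beta\gamma=2\beta-2s$.

We write points of the closed half-space $\{y\ge0\}$ as $X=(x,y)=(x',t,y)$, with $t=x_n$, and identify $x$ with $(x,0)$. Open sets, boundaries and balls $B_r(X)$ are \emph{relative to the closed half-space}. In particular, a function with compact support in $B_1$ need not vanish on $\{y=0\}$. We put $\Omega'=\Omega\cap\{y=0\}$ and denote the traces of $U,V$ on $\{y=0\}$ by $u,v$. The \emph{edge} is $E=\{t=y=0\}$, and $d=d(X)=(t^2+y^2)^{1/2}$ is the distance to it. Finally,
\[
LV=\dv(y^a\nabla V),\qquad \partial^a_yV=\lim_{y\to0}y^aV_y .
\]

A nonnegative $U\in H^1_{\rm loc}(y^a,\Omega)$ is a \emph{minimizer} in $\Omega$ if $J(U,D)\le J(V,D)$ whenever $D\Subset\Omega$, $V\ge0$, and $V-U$ is supported in $D$. This includes the extensions of minimizers of the corresponding nonlocal energy. The free boundary $\Gamma(U)$ is the boundary of $\{u>0\}$ in $\Omega'$. For $z\in\R^n$, the rescalings
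\[
U_{z,r}(X)=r^{-\beta}U(z+rX)
\]
are again minimizers.

\subsection{Main results}

Let $H=H(t,y)$ be the extension of $h(t)=At_+^\beta$, where $A>0$ is chosen so that $\partial^a_yH=f(h)$ for $t>0$ (see Proposition \ref{p:H}). We call a minimizer in $B_1$ \emph{$\e$-flat} if
\begin{equation}\label{e:flat}
|U-H|\le\e\quad\text{in }B_1 .
\end{equation}
Section \ref{s:prelim} contains the basic properties of $H$ and of minimizers. In Section \ref{s:kelvin} we prove the following by Kelvin comparison.

\begin{theorem}\label{t:lip}
For every $\delta\in(0,1)$ there is $\e=\e(\delta,n,s,\gamma)>0$ with the following property. If $U$ is an $\e$-flat minimizer, then $u$ is nondecreasing in $B'_{1/2}$ along every unit vector $\nu\in\R^n$ with $\nu\cdot e_n\ge\delta$.
\end{theorem}

In Section \ref{s:conseq} we deduce that flatness persists at all smaller scales. This allows us to perform the hodograph transform in Section \ref{s:hodo} and to prove our main result. The weighted estimates used there are proved in Section \ref{s:schauder}.

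\begin{theorem}\label{t:analytic}
There is $\e=\e(n,s,\gamma)>0$ such that, if $U$ is an $\e$-flat minimizer, then $\Gamma(U)\cap B_{1/2}$ is a real analytic hypersurface of $\R^n$.
\end{theorem}

In Section \ref{s:sing} we apply this to arbitrary minimizers.

\begin{theorem}\label{t:partial}
Let $U$ be a minimizer in $B_1$. Then $\Gamma(U)$ is a real analytic hypersurface outside a relatively closed set $\Sigma(U)$ of Hausdorff dimension at most $n-2$, which is locally finite if $n=2$. Moreover,
\[
\cH^{n-1}(\Gamma(U)\cap B_{1/2})\le C(n,s,\gamma).
\]
\end{theorem}

We do not know whether the bound $n-2$ is attained, that is, whether singular points occur in the plane.

\section{Preliminaries}\label{s:prelim}

We use freely the Caccioppoli, Poincar\'e and trace inequalities, and the local boundedness and H\"older estimates for $L$; see \cite{FKS,CSS} and \cite[Section 2]{JLX}. The barrier
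\[
Q(X)=|x|^2-\tfrac{n}{1+a}\,y^2+\big(1+\tfrac{n}{1+a}\big)y^{2s}
\]
satisfies $LQ=0$ in $\{y>0\}$ and $Q\ge|X|^2$ in $B_1$, and $\partial^a_yQ$ is a positive constant.

\begin{lemma}\label{l:linear}
Let $V$ be bounded and continuous in $B_1$, with $LV=0$ in $\{y>0\}$. The following hold in $B_{1/2}$.
\begin{enumerate}
\item If $v\le0$, then $V\le Cy^{2s}\sup_{B_1}V_+$.
\item If $v=0$, then $\|y^{-2s}V\|_{C^{1,1}}\le C\sup_{B_1}|V|$.
\item Suppose that $M^{-1}\le V\le M$ and that $V$ is a finite energy solution with $\partial^a_yV=f(v)$. Then $\nabla_xV$ and $yV_y$ are bounded in $C^{0,\min\{1,2s\}}$, and
\[
|V_y-y^{-a}f(v)|\le Cy,\qquad |D^2V|\le Cy^{-2}.
\]
Here the bounds also depend on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compare $V$ with $4(\sup V_+)Q(\cdot-x_0)$ in $B_{1/2}(x_0)$ and evaluate at $(x_0,y)$.

In case (2), part (1) and interior estimates give a H\"older bound for $V$. Applying it repeatedly to difference quotients in $x$ yields $|D_x^kV|\le C_ky^{2s}\sup|V|$. The bounded function $g=y^{-2s}V$ solves $(y^{1+2s}g_y)_y=-y^{1+2s}\Delta_xg$, so
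\[
g_y=-y\int_0^1\tau^{1+2s}\Delta_xg(x,\tau y)\,d\tau .
\]
This bounds $\nabla_xg_y$ and $g_y/y$, and the equation then bounds $g_{yy}$.

In case (3), the difference quotients in $x$ of $V$, and inductively those of its $x$-derivatives, solve $Lw=0$ and $\partial^a_yw=c_1(x)w+c_2(x)$ with $c_1,c_2$ bounded. The Caccioppoli and local boundedness estimates give $|D_x^kV|\le C_k$. Integrating the equation in $y$, we find
\[
V_y=y^{-a}f(v)-y\int_0^1\tau^a\Delta_xV(x,\tau y)\,d\tau .
\]
Together with $V_{yy}=-\Delta_xV-aV_y/y$, this gives the two displayed bounds. It also shows that the gradients of $\nabla_xV$ and $yV_y$ are $O(1+y^{2s-1})$.
\end{proof}

By the extension of a function on $\R^n$ we mean its convolution with the Poisson kernel $c\,y^{2s}|X|^{-n-2s}$. It is defined for functions of growth $|x|^\beta$, because $\beta<2s$.

\begin{proposition}\label{p:H}
There is exactly one $A>0$ such that the extension $H$ of $h=At_+^\beta$ satisfies $\partial^a_yH=f(h)$ for $t>0$. Off $E$ we have
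\begin{equation}\label{e:H}
c\,y^{2s}d^{\beta-2s}\le H\le Cd^\beta,\qquad cH\le d\,H_t\le CH,\qquad |y^aH_y|\le Cd^{\beta-2s}.
\end{equation}
In particular, $H$ has locally finite energy.
\end{proposition}

\begin{proof}
For $0<\lambda<2s$, the value of $\partial^a_y$ on the extension of $t_+^\lambda$ at $t=1$ is a fixed positive multiple of
\[
\kappa(\lambda)=\text{p.v.}\int_\R\frac{\tau_+^\lambda-1}{|1-\tau|^{1+2s}}\,d\tau .
\]
The function $\kappa$ is convex, with $\kappa(0+)<0$. Also $\kappa(s)=0$, since $t_+^s$ is $s$-harmonic for $t>0$. Hence $\kappa(\beta)>0$. As $\beta-2s=\beta(\gamma-1)$, the boundary condition reduces to $c\,\kappa(\beta)A^{2-\gamma}=\gamma$.

By homogeneity it suffices to check \eqref{e:H} on the half circle $d=1$. The derivative $H_t$ is the extension of $h'\ge0$. Thus $H$ and $H_t$ are continuous and positive except at $(t,y)=(-1,0)$. Near that point the Poisson formula shows that $y^{-2s}H$ and $y^{-2s}H_t$ are smooth and positive. Near $(1,0)$, Lemma \ref{l:linear}(3) bounds $y^aH_y$.
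\end{proof}

The growth and nondegeneracy estimates below are essentially those of \cite{Y}. We include short proofs of the versions we need.

\begin{proposition}\label{p:basic}
Let $U$ be a minimizer in $\Omega$, and let $B_r(z)\Subset\Omega$ with $z\in\Omega'$.
\begin{enumerate}
\item $U$ is continuous, $LU=0$ in $\{y>0\}$, and $\partial^a_yU=f(u)$ on $\{u>0\}$. Moreover,
\[
\sup_{B_{r/2}(z)}U\le C\big(u(z)+r^\beta\big).
\]
\item There is $c_0>0$ such that, if $\sup_{B_r(z)}U\le c_0r^\beta$, then $u=0$ in $B'_{r/2}(z)$.
\item A locally bounded sequence of minimizers $U_k$ has a subsequence converging to a minimizer $U_\infty$, locally uniformly and in $H^1_{\rm loc}(y^a)$. If $u_\infty$ vanishes near a point, then $u_k$ vanishes in a fixed neighborhood of it for large $k$. In particular, interior limits of points of $\Gamma(U_k)$ lie in $\Gamma(U_\infty)$.
\end{enumerate}
\end{proposition}

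\begin{proof}
(1) Replacement in interior balls gives $LU=0$ in $\{y>0\}$. The competitors $(U-\tau\varphi)_+$ show that $U$ is a subsolution:
\begin{equation}\label{e:sub}
\int y^a\nabla U\cdot\nabla\varphi\le0\quad\text{for all compactly supported }\varphi\ge0 .
\end{equation}
Let $V\ge0$ solve $LV=0$, $\partial^a_yV=0$ in $B_r(z)$, with $V=U$ on $\partial B_r(z)$. Put $e=\int_{B_r(z)}y^a|\nabla(U-V)|^2$. By minimality and the trace inequality,
\[
e\le2\int_{B_r'(z)}|u-v|^\gamma\le Cr^{n(1-\gamma/2)}(r^{2s}e)^{\gamma/2}.
\]
Hence $e\le Cr^N$. Campanato's iteration now gives local H\"older bounds for $U$ that depend only on $\sup U$.

By Poincar\'e's inequality, the $y^a$-weighted mean of $|U-V|$ over $B_r(z)$ is at most $Cr^\beta$. The weighted means of $V$ over $B_r(z)$ and $B_{r/2}(z)$ both equal $v(z)$. So the corresponding means of $U$ differ by at most $Cr^\beta$. Summing over dyadic radii, the mean of $U$ over $B_r(z)$ is at most $u(z)+Cr^\beta$. The supremum bound follows from \eqref{e:sub}. The boundary equation is the first variation of $J$ on the open set $\{u>0\}$.

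(2) Take $r=1$ and $x_0\in B'_{1/2}(z)$. The function $\varphi=(U-4c_0Q(\cdot-x_0))_+$ vanishes on $\partial B_{1/2}(x_0)$, and we extend it by zero outside this ball. Since $u\le c_0$ and $u\mapsto u^\gamma$ is concave,
\[
0\ge J(U)-J(U-\varphi)\ge\frac12\int y^a|\nabla\varphi|^2+\big(\gamma c_0^{\gamma-1}-Cc_0\big)\int_{\{y=0\}}\varphi .
\]
For small $c_0$ this forces $\varphi=0$, so $u(x_0)=0$.

(3) A subsequence converges locally uniformly and weakly in $H^1_{\rm loc}(y^a)$. By \eqref{e:sub}, the functionals $\varphi\mapsto-\int y^a\nabla U_k\cdot\nabla\varphi$ are nonnegative measures of locally bounded mass. Testing them with a cutoff times $U_k-U_\infty$ gives strong convergence. If $V$ is a competitor for $U_\infty$, then $(U_k+V-U_\infty)_+$ is one for $U_k$, so $U_\infty$ is a minimizer.

If $u_\infty=0$ near $z$, then $U_\infty\le Cr^{2s}\le\frac12c_0r^\beta$ in $B_r(z)$ for small $r$, by Lemma \ref{l:linear}(1). Now apply (2) to $U_k$.
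\end{proof}

Next we recall the Weiss formula \cite{We}, obtained for this problem in \cite[Theorem 3.1]{Wu}. For $z\in\Gamma(U)$ let
\[
W(r)=J(U_{z,r},B_1)-\frac\beta2\int_{\partial B_1}y^aU_{z,r}^2 .
\]
Let $Z_r$ be the $\beta$-homogeneous function that agrees with $U_{z,r}$ on $\partial B_1$. Direct differentiation gives, for a.e.\ $r$,
\[
rW'(r)=N\big(J(Z_r,B_1)-J(U_{z,r},B_1)\big)+\frac12\int_{\partial B_1}y^a\big(X\cdot\nabla U_{z,r}-\beta U_{z,r}\big)^2 .
\]
So $W$ is nondecreasing, and it is constant only if $U$ is $\beta$-homogeneous about $z$.

A \emph{cone} is a $\beta$-homogeneous minimizer in the whole half-space with $0$ on its free boundary. By Proposition \ref{p:basic} and the monotonicity of $W$, the functions $U_{z,r}$ subconverge to cones as $r\to0$. The same holds as $r\to\infty$ if $U$ is a minimizer in the whole half-space.

Every cone is the extension of its trace. Indeed, the difference of the two is $\beta$-homogeneous and vanishes on $\{y=0\}$. It is therefore $O(y^{2s})$ near the origin by Lemma \ref{l:linear}(1), and it must vanish because $\beta<2s$.

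\section{Flat implies Lipschitz}\label{s:kelvin}

We first describe the comparison principle, which is the thin counterpart of the one in \cite{SW} and \cite[Section 3]{AKS}. For $P\in\R^n$ let
\[
X^*=P+\frac{X-P}{|X-P|^2},\qquad V^*(X)=|X-P|^{2s-n}V(X^*).
\]
This transform preserves the weighted Dirichlet energy up to boundary terms, and inside $B_1(P)$ it increases the coefficient of the potential term. One therefore expects $U^*\le U$ there. Near the sphere, this inequality says that $u$ increases towards $P$.

\begin{lemma}\label{l:compare}
Let $D\subset B_1(P)$ be open with $P\notin\overline D$, and let $U$ be a minimizer in a neighborhood of $\overline D\cup\overline{D^*}$. If $U^*\le U$ on $\partial D$, then $u^*\le u$ in $D'$.
\end{lemma}

\begin{proof}
Let $k=|X-P|^{2s-n}$, so that $Lk=0$ and $\partial^a_yk=0$ away from $P$. With $\tilde V(X)=V(X^*)$,
\[
y^a|\nabla V^*|^2=y^ak^2|\nabla\tilde V|^2+y^a\nabla k\cdot\nabla(k\tilde V^2).
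\]
The inversion turns the integral of the first term on the right into $\int y^a|\nabla V|^2$. The integral of the second is unchanged by compactly supported perturbations. Changing variables in the potential term as well, we see that near $\overline D$ the function $U^*$ minimizes
\[
J^*(V)=\frac12\int y^a|\nabla V|^2+\int_{\{y=0\}}Kv^\gamma,\qquad K=|x-P|^{-2n+\gamma(n-2s)}.
\]
Note that $K>1$ in $D'$.

Let $\varphi=(U^*-U)_+$ in $D$ and $\varphi=0$ elsewhere. In $D$, the competitors $U+\varphi$ and $U^*-\varphi$ are the maximum and the minimum of $U$ and $U^*$. The Dirichlet terms thus cancel in
\[
0\le J(U+\varphi)-J(U)+J^*(U^*-\varphi)-J^*(U^*)=\int_{D'\cap\{u^*>u\}}(1-K)\big((u^*)^\gamma-u^\gamma\big).
\]
The integrand is negative, so the open set $D'\cap\{u^*>u\}$ is empty.
\end{proof}

To verify the boundary inequality we need a more precise form of flatness. Part (1) below is the analogue of a lemma in \cite{DR}.

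\begin{lemma}\label{l:converge}
Let $U_k$ be minimizers in $B_R$ converging uniformly to $H$, and let $R'<R$.
\begin{enumerate}
\item There are $\e_k\to0$ such that $H(t-\e_k,y)\le U_k\le H(t+\e_k,y)$ in $B_{R'}$ for large $k$.
\item Uniformly on compact subsets of $B_R\setminus E$,
\[
|U_k-H|+|\nabla_x(U_k-H)|+y\,|\partial_y(U_k-H)|\le o(1)H .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\e>0$ and work in a ball of radius between $R'$ and $R$. For large $k$, Proposition \ref{p:basic}(3) gives $u_k=0$ on $\{t\le-\e/4\}$. With uniform convergence this implies
\[
h(t-\e/2)\le u_k\le h(t+\e/2).
\]
The function $U_k-H(t+\e/2,y)$ is thus nonpositive on $\{y=0\}$, and it is at most $\sup|U_k-H|$ everywhere. By Lemma \ref{l:linear}(1) it is at most $o(1)y^{2s}$ in $B_{R'}$. By \eqref{e:H}, $H_t\ge cy^{2s}$ on bounded sets. Hence $U_k\le H(t+\e,y)$ for large $k$. The lower bound is proved in the same way.

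(2) Near points with $y>0$ use interior estimates. Near points with $y=0$ and $t<0$, apply Lemma \ref{l:linear}(2) to $U_k-H$ and use $H\ge cy^{2s}$. Near points with $y=0$ and $t>0$ we have $H\ge c$, while $\nabla_xU_k$ and $y\,\partial_yU_k$ are bounded and equicontinuous by Lemma \ref{l:linear}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
The function $u$ is continuous, nonnegative, and $C^1$ where it is positive. So it suffices to prove $\partial_\nu u\ge0$ in $\{u>0\}\cap B'_{1/2}$. If this fails for arbitrarily small $\e$, then after rescaling we have minimizers $U_k\to H$ in $B_8$, points $x_k\in B_4'$, and unit vectors $\nu_k$ such that
\[
\nu_k\cdot e_n\ge\delta,\qquad u_k(x_k)>0,\qquad \partial_{\nu_k}u_k(x_k)<0 .
\]
Lemma \ref{l:converge} forces $d(x_k)\to0$. Let $\e_k$ be given by that lemma with $R'=7$.

We invert about $P=x_k+\nu_k$. For large $k$, the number $b=P\cdot e_n$ lies in $[\delta/2,2]$. Put $m=\beta+\frac{n-2s}2$. By \eqref{e:H} there is $\ell=\ell(\delta)\in(0,1/4)$ such that
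\begin{equation}\label{e:ell}
bH_t\ge4mH\quad\text{in }\{0<d\le3\ell\}.
\end{equation}
Let $\mu=1-|X-P|^2$ and $D=\{0<\mu<\ell,\ d<\ell\}$. Both $D$ and $D^*$ are compactly contained in $B_7$. We claim that $U_k^*\le U_k$ at every $X\in\partial D$ when $k$ is large. This is trivial if $\mu=0$, and two cases remain.

Suppose first that $\mu b\ge4\e_k$. By Lemma \ref{l:converge}(1) and the homogeneity of $H$,
\[
U_k^*(X)\le(1-\mu)^{-m}H(t-\mu b+\e_k,y)\le e^{2m\mu}H(t-\mu b+\e_k,y).
\]
The segment from $(t-\mu b+\e_k,y)$ to $(t-\e_k,y)$ lies in $\{d\le3\ell\}$ and has length at least $\mu b/2$. Integrating \eqref{e:ell} along it gives
\[
e^{2m\mu}H(t-\mu b+\e_k,y)\le H(t-\e_k,y)\le U_k(X).
\]

Suppose next that $0<\mu b<4\e_k$. Then $\mu<\ell$, so $d(X)=\ell$, and the segment $[X,X^*]$ lies in $\{\ell/2\le d\le2\ell\}$. At points $Y$ of this segment, Lemma \ref{l:converge}(2), Euler's identity and \eqref{e:ell} give
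\[
(Y-P)\cdot\nabla U_k+\tfrac{n-2s}2\,U_k=mH-bH_t+o(1)H\le0 .
\]
Thus $|Y-P|^{(n-2s)/2}U_k(Y)$ does not increase from $X$ to $X^*$. This is the inequality $U_k^*(X)\le U_k(X)$, and the claim is proved.

Lemma \ref{l:compare} now gives $u_k^*\le u_k$ in $D'$. For small $\tau>0$ we have $x_k+\tau\nu_k\in D'$, so
\[
u_k(x_k+\tau\nu_k)\ge u_k^*(x_k+\tau\nu_k)\ge u_k\Big(x_k-\frac{\tau}{1-\tau}\nu_k\Big).
\]
Letting $\tau\to0$ gives $\partial_{\nu_k}u_k(x_k)\ge0$, a contradiction.
\end{proof}

\section{Consequences of monotonicity}\label{s:conseq}

A cone of monotonicity is preserved by rescaling. As in \cite[Section 4]{AKS}, this lets us recover flatness at every scale, once we know the following rigidity statement.

\begin{lemma}\label{l:rigid}
Let $U$ be a minimizer in the whole half-space with $0\in\Gamma(U)$. If $u$ is a nondecreasing function of $t$ alone, then $U=H$.
\end{lemma}

\begin{proof}
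Any limit of $U_{0,r}$, as $r\to0$ or as $r\to\infty$, is a cone with trace $A't_+^\beta$ for some $A'>0$. It is the extension of this trace and satisfies the boundary equation, so it equals $H$ by Proposition \ref{p:H}. Hence $W(0+)=W(\infty)$. It follows that $U$ is homogeneous, and so $U=H$.
\end{proof}

\begin{corollary}\label{c:scales}
For every $\eta>0$ there is $\e>0$ such that every $\e$-flat minimizer $U$ has the following properties.
\begin{enumerate}
\item In $\{|x'|<1/4,\ |t|<1/4\}$ we have $\{u>0\}=\{t>q(x')\}$, where $|q|\le\eta$ and $\operatorname{Lip}q\le\eta$.
\item $U_{z,r}$ is $\eta$-flat for all $z\in\Gamma(U)\cap B_{1/4}$ and $0<r\le3/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{t:lip} and Lemma \ref{l:converge}(1).

For (2), take minimizers $U_k\to H$ and admissible $z_k,r_k$. It is enough to show that a subsequence of $(U_k)_{z_k,r_k}$ tends to $H$ uniformly in $B_1$. This is clear if $r_k$ stays away from $0$, since $d(z_k)\to0$. If $r_k\to0$, Proposition \ref{p:basic} yields a limiting minimizer in the whole half-space, with $0$ on its free boundary. By Theorem \ref{t:lip}, its trace is nondecreasing along every $\nu$ with $\nu\cdot e_n>0$. The trace is therefore a nondecreasing function of $t$ alone, and Lemma \ref{l:rigid} applies.
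\end{proof}

The next lemma constructs the hodograph transform at a single scale. The derivatives $U_y$ and $H_y$ may be unbounded, but their singular parts cancel because $U$ and $H$ satisfy the same boundary equation. Set
\[
\sigma=\min\{s,1/4\},\qquad K_0=\overline B_{1/2}\cap\{d\ge1/6\}.
\]

\begin{lemma}\label{l:onescale}
For every $\eta>0$ there is $\e>0$ with the following property. If $U$ is an $\e$-flat minimizer, then $U_t>0$ in $K_0\cap\{y>0\}$, and there is a function $\psi$ such that
\[
U(X+\psi(X)e_n)=H(X)\quad\text{in }K_0,\qquad \|\psi\|_{C^{1,\sigma}(K_0)}\le\eta .
\]
\end{lemma}

\begin{proof}
Let $U=U_k\to H$. By Lemma \ref{l:converge} and \eqref{e:H}, in a fixed neighborhood of $K_0$ we have $U_t\ge H_t/2$ and
\[
U(X-\e_ke_n)\le H(X)\le U(X+\e_ke_n).
\]
So for $y>0$ there is a unique solution with $|\psi|\le\e_k$, and it is smooth. With $\Phi(X)=X+\psi(X)e_n$,
\begin{equation}\label{e:gradpsi}
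\nabla\psi=\frac{\nabla H-\nabla U\circ\Phi}{U_t\circ\Phi}.
\end{equation}
By interpolation, it suffices to bound $\psi$ in $C^{1,\min\{2s,1/3\}}$ near each point of $K_0$, uniformly in $k$. This is clear near points with $y>0$.

Near a point with $y=0$ and $t<0$, write $U=y^{2s}g$ and $H=y^{2s}g_0$. By Lemma \ref{l:linear}(2), $g$ and $g_0$ are bounded in $C^{1,1}$. Also $g_t\ge c$ and $g\circ\Phi=g_0$. Hence $\psi$ is bounded in $C^{1,1}$.

Near a point with $y=0$ and $t>0$ we have $U_t\ge c$. So $\psi$ is continuous up to $\{y=0\}$, and $h(t)=u(x+\psi(x,0)e_n)$. Lemma \ref{l:linear}(3) and \eqref{e:gradpsi} give $|\nabla_x\psi|\le C$ and
\[
|\psi_y|\le Cy^{-a}\big|f(h(t))-f\big(u(x+\psi(x,y)e_n)\big)\big|+Cy\le Cy^{-a}|\psi(x,y)-\psi(x,0)|+Cy .
\]
Since $y^{-a}$ is integrable, Gronwall's inequality yields $|\psi(x,y)-\psi(x,0)|\le Cy^2$, and then $|\psi_y|\le Cy$. Thus $\Phi$ is Lipschitz, and \eqref{e:gradpsi} bounds $\nabla_x\psi$ in $C^{0,\min\{1,2s\}}$.

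Differentiating \eqref{e:gradpsi} gives $|\nabla\psi_y|\le Cy^{-2}$. For two points at distance $\rho$, use $|\psi_y|\le Cy$ if one of them has $y\le\rho^{1/3}$, and the gradient bound otherwise. This bounds $\psi_y$ in $C^{0,1/3}$.
\end{proof}

\section{Hodograph transform}\label{s:hodo}

We now look for a single function $\psi$, defined up to the edge, such that
\begin{equation}\label{e:hodo}
U(X+\psi(X)e_n)=H(X).
\end{equation}

\begin{proposition}\label{p:psi}
For every $\eta\in(0,1/28)$ there is $\e>0$ with the following property. If $U$ is an $\e$-flat minimizer, then \eqref{e:hodo} has a Lipschitz solution in $B=B_{1/5}$ with $\psi(x',0,0)=q(x')$, and for all $X\in B\setminus E$,
\begin{equation}\label{e:psibounds}
|\nabla\psi(X)|\le\eta,\qquad [\nabla\psi]_{C^{0,\sigma}(B\cap B_{d(X)/2}(X))}\le\eta\,d(X)^{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Given $X_0\in B\setminus E$, let $r=3d(X_0)$, $\bar X_0=(x_0',0,0)$ and $z=(x_0',q(x_0'))$. By Corollary \ref{c:scales}, Lemma \ref{l:onescale} applies to $U_{z,r}$ and yields a function $\tilde\psi$. Since $H$ is homogeneous and independent of $x'$,
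\[
\psi_{X_0}(X)=q(x_0')+r\,\tilde\psi\big((X-\bar X_0)/r\big)
\]
solves \eqref{e:hodo} in $B\cap B_{d(X_0)/2}(X_0)$ and obeys the bounds \eqref{e:psibounds} at $X_0$. In that set,
\[
|\psi_{X_0}(X)-q(x')|\le\tfrac72\eta\,d(X_0)\le d(X)/4 .
\]
The same rescaling, performed at a point $X$ with $y>0$, shows that $\tau\mapsto U(X+\tau e_n)$ is strictly increasing for $|\tau-q(x')|\le d(X)/4$. So the functions $\psi_{X_0}$ agree on overlaps. The resulting function is Lipschitz and tends to $q$ at $E$.
\end{proof}

To find the equation for $\psi$, we change variables in the energy. Let $V$ have finite energy in a ball $B$. Let $\psi$ be any Lipschitz function with $|\nabla\psi|\le1/2$, and put $\Phi=X+\psi e_n$. The map $\Phi$ is bi-Lipschitz and preserves $y$. Its Jacobian is $1+\psi_t$, both in $B$ and in $B'$, and
\[
\nabla(V\circ\Phi^{-1})\circ\Phi=\nabla V-\frac{V_t}{1+\psi_t}\nabla\psi .
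\]
Therefore
\begin{equation}\label{e:energy}
J\big(V\circ\Phi^{-1},\Phi(B)\big)=J(V,B)+I_V(\psi)+\int_By^aV_t^2\,\cF(\nabla\psi),\qquad \cF(p)=\frac{|p|^2}{2(1+p_n)},
\end{equation}
where $I_V$ is the linear functional
\[
I_V(\psi)=\int_By^a\Big(\frac12|\nabla V|^2e_n-V_t\nabla V\Big)\cdot\nabla\psi+\int_{B'}v^\gamma\psi_t .
\]
Taking $V=H$ leads to the weight and the vector field
\[
\omega=y^aH_t^2,\qquad \cA=D\cF .
\]
Note that $\cA(0)=0$ and that $D\cA(0)$ is the identity. We write $\dv(\omega G)=0$ in $B$ if $\int\omega\,G\cdot\nabla\varphi=0$ for every Lipschitz $\varphi$ with compact support in $B$. Such $\varphi$ need not vanish on $\{y=0\}$ or on $E$, so this includes a Neumann condition on both.

\begin{proposition}\label{p:equation}
The function $\psi$ of Proposition \ref{p:psi} satisfies
\begin{equation}\label{e:pde}
\dv\big(\omega\,\cA(\nabla\psi)\big)=0\quad\text{in }B.
\end{equation}
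\end{proposition}

\begin{proof}
By approximation we may take the test function $\varphi$ smooth. We first show that $I_H(\varphi)=0$. The field $y^a(\frac12|\nabla H|^2e_n-H_t\nabla H)$ is divergence free in $\{y>0\}$, so the first integral in $I_H(\varphi)$ equals
\[
\lim_{\tau\to0}\int_{\{y=\tau\}}y^aH_yH_t\,\varphi\,dx .
\]
By \eqref{e:H}, $|y^aH_yH_t|\le Cd^{\beta\gamma-1}\le C(1+|t|^{\beta\gamma-1})$, which is integrable. Moreover $y^aH_yH_t$ tends to $f(h)h'$ for $t>0$, and to $0$ for $t<0$. The limit is thus $\int(h^\gamma)'\varphi=-\int h^\gamma\varphi_t$, as required.

For small $\tau$, the map $\Phi_\tau=X+(\psi+\tau\varphi)e_n$ has the same image as $\Phi_0$, and $H\circ\Phi_\tau^{-1}$ is a competitor for $U=H\circ\Phi_0^{-1}$. By \eqref{e:energy}, $\int_B\omega\,\cF(\nabla\psi+\tau\nabla\varphi)$ is minimal at $\tau=0$. Differentiating in $\tau$ gives \eqref{e:pde}.
\end{proof}

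Let $H^1(\omega,B_r)$ be the completion of the Lipschitz functions in the norm $(\int_{B_r}\omega(\phi^2+|\nabla\phi|^2))^{1/2}$, and let $H^1_0(\omega,B_r)$ be the closure of those with compact support. The weight has degree $\beta\gamma-1$ in $(t,y)$. Integrating by parts in the radial variable of that plane gives
\begin{equation}\label{e:hardy}
\beta\gamma\int\omega\,\frac{\varphi^2}{d}\le2\int\omega\,|\varphi|\,|\nabla\varphi|\qquad\text{for }\varphi\in H^1_0(\omega,B_r).
\end{equation}
In particular Poincar\'e's inequality holds in $H_0^1(\omega,B_r)$, and the Dirichlet problem is uniquely solvable. The following estimates are proved in Section \ref{s:schauder}.

\begin{theorem}\label{t:schauder}
There are positive constants $\alpha$, $\eta_0$ and $C$ with the following properties.
\begin{enumerate}
\item If $\phi\in H^1(\omega,B_1)$ and $\dv(\omega(\nabla\phi-G))=0$ in $B_1$, then
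\[
\|\nabla\phi\|_{C^{0,\alpha}(B_{3/4})}\le C\big(\|\nabla\phi\|_{L^2(\omega,B_1)}+\|G\|_{C^{0,\alpha}(B_1)}\big).
\]
\item If $\psi$ satisfies \eqref{e:psibounds} and \eqref{e:pde} in $B=B_1$, with $\eta\le\eta_0$, then $\|\nabla\psi\|_{C^{0,\alpha}(B_{3/4})}\le C\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:analytic}]
By Lemma \ref{l:converge}(1), the rescalings $U_{z,1/2}$ with $z\in\Gamma(U)\cap B_{1/2}$ are as flat as we wish when $\e$ is small. So it suffices to show that $q$ is analytic near $0$. Take $\psi$ from Proposition \ref{p:psi} with $\eta$ small, and replace it by $5\psi(\cdot/5)$. Then \eqref{e:psibounds} and \eqref{e:pde} hold in $B_1$. By Theorem \ref{t:schauder}(2), $\nabla\psi$ has norm at most $C\eta$ in
\[
\mathcal X=C^{0,\alpha}(\overline B_{3/4};\C^{n+1}).
\]

Fix a cutoff $0\le\chi\le1$, supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. For $G\in\mathcal X$ let $TG=\nabla\phi|_{B_{3/4}}$, where $\phi\in H^1_0(\omega,B_1)$ solves $\dv(\omega(\nabla\phi-\chi G))=0$. The operator $T$ has norm at most $1$ on $L^2(\omega,B_{3/4})$. It is bounded on $\mathcal X$ by Theorem \ref{t:schauder}(1).

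Fix a second cutoff $\xi$, supported in $B_{1/2}$ and equal to $1$ near $0$. For small $\zeta\in E\cong\R^{n-1}$ put
\[
\psi_\zeta(X)=\psi(X+\xi(X)\zeta),\qquad \mathbf m=\mathrm{Id}+\zeta\otimes\nabla\xi .
\]
The map $X\mapsto X+\xi\zeta$ is a diffeomorphism of $B_1$ that does not change $(t,y)$, so it preserves $\omega$. Changing variables in \eqref{e:pde} gives
\[
\dv\big(\omega\,\cA_\zeta(X,\nabla\psi_\zeta)\big)=0,\qquad \cA_\zeta(X,p)=(\det\mathbf m)\,\mathbf m^{-1}\cA(\mathbf m^{-T}p).
\]
Define
\[
G_\zeta=\nabla(\psi_\zeta-\psi),\qquad R(\zeta,G)=G-\cA_\zeta(\cdot,\nabla\psi+G)+\cA(\nabla\psi).
\]
Then $\dv(\omega(G_\zeta-R(\zeta,G_\zeta)))=0$. Both $\psi_\zeta-\psi$ and $R(\zeta,G_\zeta)$ vanish outside $B_{1/2}$, so $G_\zeta$ solves
\begin{equation}\label{e:fixed}
G=TR(\zeta,G).
\end{equation}

The expression $R$ is rational in $\zeta$, $\nabla\xi$, $\nabla\psi$ and $G$, with denominators close to $1$. Since $C^{0,\alpha}$ is a Banach algebra, $R$ is holomorphic from a neighborhood of the origin of $\C^{n-1}\times\mathcal X$ into $\mathcal X$. Also $R(0,0)=0$, and $D_GR(0,0)=\mathrm{Id}-D\cA(\nabla\psi)$ has norm at most $C\eta$. For small $\eta$, the analytic implicit function theorem gives a holomorphic family $\zeta\mapsto\tilde G_\zeta\in\mathcal X$ of solutions of \eqref{e:fixed}, with $\tilde G_0=0$.

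For small real $\zeta$, both $G_\zeta$ and $\tilde G_\zeta$ are bounded by $2\eta$. Hence, pointwise,
\[
|R(\zeta,G_\zeta)-R(\zeta,\tilde G_\zeta)|\le C(\eta+|\zeta|)\,|G_\zeta-\tilde G_\zeta|\le\tfrac12|G_\zeta-\tilde G_\zeta| .
\]
The $L^2$ bound for $T$ forces $G_\zeta=\tilde G_\zeta$. Evaluating at the origin, we conclude that $\nabla\psi(\zeta)=\nabla\psi(0)+\tilde G_\zeta(0)$ is analytic in $\zeta$. Up to scaling, $q$ is the restriction of $\psi$ to $E$, so $q$ is analytic near $0$.
\end{proof}

\section{$C^{1,\alpha}$ estimates}\label{s:schauder}

In this section we prove Theorem \ref{t:schauder} by Campanato's method. We need an estimate away from the edge, which is known, and a decay estimate at the edge. For a ball $B$ we write
\[
\|G\|_B^2=\int_B\omega|G|^2\Big/\int_B\omega ,
\]
and we note that $\int_{B_r}\omega=cr^N$ with $N>2$.

Away from the edge we use the following result of Terracini, Tortone and Vita \cite[Theorem 2.1]{TTV}. Let $b>-1$ and $0<\alpha<1$, and let $\mathbf a,G\in C^{0,\alpha}(B_1)$, with $\mathbf a$ symmetric and uniformly elliptic. Then every finite energy solution of $\dv(y^b(\mathbf a\nabla\phi-G))=0$ in $B_1$, with the natural boundary condition on $B_1'$, satisfies
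\[
\|\phi\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|\phi\|_{L^2(y^b,B_1)}+\|G\|_{C^{0,\alpha}(B_1)}\big),
\]
where $C$ depends on $n$, $b$, $\alpha$ and the bounds for $\mathbf a$.

Near a point of $\{y=0\}\setminus E$, the weight $\omega$ equals $y^a$ or $y^{1+2s}$ times a positive $C^{0,\sigma}$ function, which can be absorbed into $\mathbf a$ and $G$. Interior Schauder estimates, Poincar\'e's inequality, covering and scaling then give the following. Let $\alpha\le\sigma$ and $0<d(X)/32\le\rho\le d(X)/2$. Suppose that $\dv(\omega(\mathbf a\nabla\phi-G))=0$ in $B_\rho(X)$, where $\frac12\le\mathbf a\le2$ and $\rho^\alpha[\mathbf a]_{C^{0,\alpha}}\le1$. Then
\begin{equation}\label{e:away}
\sup_{B_{\rho/2}(X)}|\nabla\phi|+\rho^\alpha[\nabla\phi]_{C^{0,\alpha}(B_{\rho/2}(X))}\le C\Big(\|\nabla\phi\|_{B_\rho(X)}+\sup_{B_\rho(X)}|G|+\rho^\alpha[G]_{C^{0,\alpha}(B_\rho(X))}\Big).
\end{equation}

At the edge we separate variables. In the next two lemmas, a \emph{solution} is a function of class $H^1(\omega)$ with $\dv(\omega\nabla\phi)=0$. Affine functions of $x'$ are solutions.

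\begin{lemma}\label{l:expand}
There are solutions $\phi_j$, homogeneous of degrees $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$, whose gradients are orthogonal in $L^2(\omega,B_r)$ for every $r$, and such that every solution in $B_1$ is a sum $\sum c_j\phi_j$ converging in $H^1(\omega,B_1)$. If $\lambda_j\le1$, then $\phi_j$ is an affine function of $x'$.
\end{lemma}

\begin{proof}
\emph{Step 1: the expansion.} Let $S=\partial B_1$. The embedding $H^1(\omega,S)\subset L^2(\omega,S)$ is compact. Indeed, away from $E$ this is the usual compact embedding for the weights $y^b$ with $b>-1$. Near $E$, apply \eqref{e:hardy} to the $0$-homogeneous extension of $Y$ times a radial cutoff. This gives
\[
\int_{S\cap\{d<\tau\}}\omega Y^2\le C\tau\|Y\|^2_{H^1(\omega,S)}.
\]

So the form $\int_S\omega|\nabla_SY|^2$ has an orthonormal basis of eigenfunctions $Y_j$, and its kernel consists of the constants. Write the eigenvalues as $\lambda_j(\lambda_j+N-2)$ with $\lambda_j\ge0$, and put $\phi_j=|X|^{\lambda_j}Y_j$. In polar coordinates the measure $\omega\,dX$ is $r^{N-1}dr\,\omega\,dS$. It follows that the $\phi_j$ are solutions with orthogonal gradients. If $\phi$ is any solution, then $\int_S\omega\,\phi(r\cdot)Y_j$ is a linear combination of $r^{\lambda_j}$ and $r^{2-N-\lambda_j}$. Finite energy excludes the second power, and the expansion follows.

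\emph{Step 2: reduction to two variables.} Let $0<\lambda=\lambda_j\le1$. Since $\omega$ does not depend on $x'$, difference quotients and the Caccioppoli inequality show that $\partial_i\phi_j$ is a solution for $i<n$. It is homogeneous of degree $\lambda-1\le0$. By Step 1 it is constant, and it is zero if $\lambda<1$. After subtracting a linear function of $x'$ from $\phi_j$, we are left with a solution
\[
\phi=d^\lambda\Theta(\theta),\qquad (t,y)=d(\cos\theta,\sin\theta).
\]
We must show that $\Theta=0$.

\emph{Step 3: Sturm comparison.} Write $\omega=d^{\beta\gamma-1}w(\theta)$. By \eqref{e:away}, $\Theta\in C^1[0,\pi]$. It solves
\[
(w\Theta')'+\Lambda w\Theta=0\quad\text{in }(0,\pi),\qquad \Lambda=\lambda(\lambda-1+\beta\gamma)\le\beta\gamma .
\]
Test the equation for $\phi$ with $\xi(x')\chi(d)$, where $\xi\ge0$ and $\chi$ is a nonincreasing cutoff. This gives $\int_0^\pi w\Theta=0$, so $\Theta(\theta_0)=0$ for some $\theta_0\in(0,\pi)$.

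Both $y^{2s}$ and $H_t$ are annihilated by $L$. Hence their quotient
\[
\frac{y^{2s}}{H_t}=d^{\lambda_*}Z(\theta),\qquad \lambda_*=1+2s-\beta>1,
\]
solves $\dv(\omega\nabla\,\cdot)=0$ classically in $\{y>0\}$. Thus $(wZ')'+\Lambda_*wZ=0$, with $\Lambda_*=\lambda_*(\lambda_*-1+\beta\gamma)>\beta\gamma$. The function $Z$ is smooth and positive on $(0,\pi]$, and Picone's identity reads
\[
\Big(w\Theta\Theta'-w\Theta^2\frac{Z'}{Z}\Big)'=w\Big(\Theta'-\Theta\frac{Z'}Z\Big)^2+(\Lambda_*-\Lambda)w\Theta^2 .
\]
The bracket on the left vanishes at $\theta_0$. It also vanishes at $\pi$, because $w(\pi)=0$. So $\Theta=0$ on $(\theta_0,\pi)$, and then on $(0,\pi)$ by uniqueness for the ODE.
\end{proof}

For $p\in\R^{n+1}$, let $p^\perp=(p_n,p_{n+1})$ denote its component normal to $E$.

\begin{lemma}\label{l:decay}
There are $\alpha_0>0$ and $C$ such that the following hold for all $p\in\R^{n+1}$ and $r>0$.
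\begin{enumerate}
\item If $G\in L^2(\omega,B_r)$ and $\dv(\omega G)=0$ in $B_r$, then $|p^\perp|\le C\|G-p\|_{B_r}$.
\item If $\phi$ is a solution in $B_r$ and $0<\vartheta\le1$, then
\[
\min_{\bar p}\|\nabla\phi-\bar p\|_{B_{\vartheta r}}\le C\vartheta^{\alpha_0}\|\nabla\phi-p\|_{B_r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling take $r=1$. The supremum of $\int\omega\,p\cdot\nabla\varphi$ over test functions with $\|\nabla\varphi\|_{B_1}\le1$ is a seminorm in $p$. It is at most $C\|G-p\|_{B_1}$, and it vanishes when $p^\perp=0$. Conversely, suppose it vanishes at $p$. Then $\omega$, extended by zero to the full unit ball of $\R^{n+1}$, is constant in the direction $p$. This forces $p_{n+1}=0$. It then forces $p_n=0$, since $\omega$ behaves like different powers of $y$ for $t>0$ and $t<0$. So the seminorm is comparable to $|p^\perp|$, which proves (1).

Let $1+\alpha_0$ be the smallest $\lambda_j$ greater than $1$, and let $p'$ be the projection of $p$ onto $E$. Apply Lemma \ref{l:expand} to the solution $\phi-p'\cdot X$. The terms of degree at most one have constant gradient. By orthogonality and homogeneity,
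\[
\min_{\bar p}\|\nabla\phi-\bar p\|_{B_\vartheta}\le\vartheta^{\alpha_0}\|\nabla\phi-p'\|_{B_1}\le\vartheta^{\alpha_0}\big(\|\nabla\phi-p\|_{B_1}+|p^\perp|\big).
\]
Now use (1) with $G=\nabla\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schauder}]
Let $\alpha=\min\{\sigma,\alpha_0/2\}$. We treat both parts at once by writing the equation as
\[
\dv\big(\omega(\nabla\phi+\cN(\nabla\phi)-G)\big)=0 .
\]
In part (1), $\cN=0$. In part (2), $\phi=\psi$, $G=0$, and $\cN(p)=\cA(p)-p$, which has Lipschitz constant $C\eta_0$ on $\{|p|\le\eta_0\}$. Put $M=\|\nabla\phi\|_{B_1}+\|G\|_{C^{0,\alpha}(B_1)}$, so that $M\le\eta$ in part (2). We must bound $\nabla\phi$ in $C^{0,\alpha}(B_{3/4})$ by $CM$.

\emph{Step 1: points of the edge.} Fix $X_0\in E\cap B_{7/8}$ and $r\le1/8$. Let $p_r$ be the $\omega$-mean of $\nabla\phi$ over $B_r(X_0)$, and let $e(r)=\|\nabla\phi-p_r\|_{B_r(X_0)}$. Let $\phi_1\in H_0^1(\omega,B_r(X_0))$ solve
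\[
\dv(\omega\nabla\phi_1)=\dv\big(\omega\,[G-G(X_0)-\cN(\nabla\phi)+\cN(p_r)]\big).
\]
Then $\|\nabla\phi_1\|_{B_r(X_0)}\le C\eta_0e(r)+Mr^\alpha$. The function
\[
\phi-\phi_1+\big(\cN(p_r)-G(X_0)\big)\cdot X
\]
solves the homogeneous equation in $B_r(X_0)$. Lemma \ref{l:decay}(2) therefore gives
\[
e(\vartheta r)\le C\big(\vartheta^{\alpha_0}+\vartheta^{-N/2}\eta_0\big)e(r)+C\vartheta^{-N/2}Mr^\alpha .
\]
Choose $\vartheta$, and then $\eta_0$, so that the coefficient of $e(r)$ is at most $\vartheta^\alpha/2$. Iteration gives $e(r)\le CMr^\alpha$. Hence $p_r$ has a limit $p(X_0)$ as $r\to0$, and for $X_0,X_1\in E\cap B_{7/8}$,
\begin{equation}\label{e:edge}
\|\nabla\phi-p(X_0)\|_{B_r(X_0)}\le CMr^\alpha,\qquad |p(X_0)|\le CM,\qquad |p(X_0)-p(X_1)|\le CM|X_0-X_1|^\alpha .
\end{equation}
Apply Lemma \ref{l:decay}(1) to the field $\nabla\phi+\cN(\nabla\phi)-G$ and let $r\to0$. This shows that the constant vector $p(X_0)+\cN(p(X_0))-G(X_0)$ is parallel to $E$. Its product with $\omega$ is therefore divergence free.

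\emph{Step 2: points off the edge.} Let $X\in B_{3/4}$ with $0<d=d(X)\le1/16$. Let $X_0$ be its projection onto $E$, and put $p=p(X_0)$. By the last observation, $\tilde\phi(Y)=\phi(Y)-p\cdot Y$ solves
\[
\dv\big(\omega(\mathbf a\nabla\tilde\phi-G+G(X_0))\big)=0,\qquad \mathbf a=\mathrm{Id}+\int_0^1D\cN(p+\tau\nabla\tilde\phi)\,d\tau .
\]
The matrix $\mathbf a$ is symmetric. It satisfies the hypotheses of \eqref{e:away} in $B_{d/2}(X)$, trivially in part (1) and by \eqref{e:psibounds} in part (2). This ball lies in $B_{2d}(X_0)$ and has comparable $\omega$-measure. So \eqref{e:away} and \eqref{e:edge} give
\begin{equation}\label{e:whitney}
|\nabla\phi(X)-p(X_0)|\le CMd^\alpha,\qquad [\nabla\phi]_{C^{0,\alpha}(B_{d/4}(X))}\le CM .
\end{equation}
If $d(X)>1/16$, the same argument with $\rho=1/32$, and with $p$ and $G(X_0)$ replaced by $0$, gives $\|\nabla\phi\|_{C^{0,\alpha}(B_{1/64}(X))}\le CM$.

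\emph{Step 3: conclusion.} By Step 2, $|\nabla\phi|\le CM$ in $B_{3/4}$. So we need only consider $X,Y\in B_{3/4}\setminus E$ with $|X-Y|<1/100$. If $|X-Y|<d(X)/4$, Step 2 gives the H\"older bound. Otherwise $d(X),d(Y)\le5|X-Y|$. In that case we compare $\nabla\phi(X)$ and $\nabla\phi(Y)$ with the values of $p$ at the projections of $X$ and $Y$, using \eqref{e:whitney} and \eqref{e:edge}.
\end{proof}

\section{The singular set}\label{s:sing}

To use dimension reduction, we must rule out cones whose trace depends on one variable and is positive on both sides of the origin. When $s<1/2$ we use the translation argument of Savin and Valdinoci \cite{SV}.

\begin{lemma}\label{l:1d}
A cone that does not depend on $x'$ equals $H(t,y)$ or $H(-t,y)$.
\end{lemma}

\begin{proof}
The trace of such a cone $U$ is $A_+t_+^\beta+A_-t_-^\beta$. If one coefficient vanishes, Lemma \ref{l:rigid} applies after a reflection if needed. Suppose then that both are positive. The function $U(t,y)$ minimizes \eqref{e:J} with $n=1$, as one sees by cutting off a perturbation in $x'$ outside a large ball. We work in the half-plane from now on.

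\emph{Case $s\ge1/2$.} By Lemma \ref{l:linear}(3) and homogeneity, $|y^aU_y|\le C|t|^{\beta-2s}$, which is locally integrable. So the equation $\partial^a_yU=f(u)$ holds weakly across the origin. For Lipschitz $\varphi\ge0$ with compact support we get
\[
0\le J(U+\varphi)-J(U)=\frac12\int y^a|\nabla\varphi|^2-\int_{\{y=0\}}\big[u^\gamma+f(u)\varphi-(u+\varphi)^\gamma\big].
\]
By strict concavity, the bracket is nonnegative, and it is positive where $\varphi>0$. Take $\varphi=1$ in $B_1$ and $\varphi=(1-\log|X|/\log R)_+$ outside. The last integral is bounded below by a positive constant independent of $R$. Since $a\le0$, the first is at most $C/\log R$. This is a contradiction for large $R$.

\emph{Case $s<1/2$.} Here $\beta\gamma<1$. Let $\xi$ be a cutoff supported in $B_1$ and equal to $1$ in $B_{1/2}$. For large $R$ define $U^\pm$ by $U^\pm(X\pm\xi(X/R)e_n)=U(X)$. All energies below are taken in $B_R$. By \eqref{e:energy},
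\[
J(U^+)+J(U^-)-2J(U)\le CR^{-2}J(U)=CR^{\beta\gamma-1}.
\]
Both $U^-$ and $\min\{U,U^+\}$ have energy at least $J(U)$. Hence
\[
J(\max\{U,U^+\})=J(U)+J(U^+)-J(\min\{U,U^+\})\le J(U)+CR^{\beta\gamma-1}.
\]
In $B_{R/4}$, the function $\max\{U,U^+\}$ equals $V=\max\{U(t,y),U(t-1,y)\}$. If a compactly supported perturbation lowered the energy of $V$, it would produce, for large $R$, a competitor with less energy than $U$. So $V$ is a minimizer, and $LV=0$ in $\{y>0\}$. But $V-U\ge0$ vanishes near $(1,0)$ and is positive near $(0,0)$. This contradicts the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:partial}]
Call $z\in\Gamma(U)$ \emph{regular} if some blow-up at $z$ is a rotation of $H$ in the $x$ variables. Let $\Sigma(U)$ be the set of the remaining free boundary points. By Theorem \ref{t:analytic}, $\Gamma(U)$ is analytic near regular points.

\emph{Step 1: limits of singular points.} If $U$ is sufficiently flat, then every point of $\Gamma(U)\cap B_{1/2}$ is regular. Indeed, the hodograph transform $\psi$ centered at such a point is $C^1$, so the blow-up $U_0$ satisfies
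\[
U_0\big(X+(\nabla\psi(0)\cdot X)e_n\big)=H(X).
\]
Thus $U_0$ is invariant along a hyperplane of $\R^n$, and Lemma \ref{l:1d} applies after a rotation. Together with Proposition \ref{p:basic}(3), this shows that for interior points $z$,
\begin{equation}\label{e:usc}
U_k\to U,\quad z_k\in\Sigma(U_k),\quad z_k\to z\qquad\Longrightarrow\qquad z\in\Sigma(U).
\end{equation}
In particular, $\Sigma(U)$ is relatively closed.

\emph{Step 2: dimension.} We use Federer's argument \cite{F}. Suppose that $\cH^\lambda(\Sigma(U))>0$ for some $\lambda>n-2$. Blow up at a point where $\Sigma(U)$ has positive upper density for the Hausdorff content $\cH^\lambda_\infty$. By \eqref{e:usc}, we obtain a cone whose singular set has positive $\cH^\lambda$ measure.

If such a cone is invariant along a subspace of dimension $j\le n-2$, we blow it up at a density point outside that subspace. The result is a cone with the same property that is invariant along a subspace of dimension $j+1$. We eventually reach $j=n-1$, where the singular set is empty by Lemma \ref{l:1d}. This contradiction proves $\dim\Sigma(U)\le n-2$.

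If $n=2$ and singular points accumulate at an interior point, then by \eqref{e:usc} some blow-up there has a singular point on the unit circle. Blowing up at that point again contradicts Lemma \ref{l:1d}.

\emph{Step 3: measure.} We follow the covering argument of \cite{DS1}. We claim that there is $C$ with the following property. For every minimizer $U$ in $B_4$ with $0\in\Gamma(U)$, the set $\Gamma(U)\cap\overline B_1$ is covered by a set of $\cH^{n-1}$ measure at most $C$ and by finitely many balls $B_{r_i}(z_i)$, where
\[
z_i\in\Gamma(U)\cap\overline B_1,\qquad \sum_ir_i^{n-1}\le2^{1-n}.
\]

Otherwise, let $U_k$ violate the claim with $C=k$. By Proposition \ref{p:basic} we may assume that $U_k\to U$ in $B_2$. By Step 2, finitely many open balls with radii $\rho_i$ satisfying $\sum(2\rho_i)^{n-1}\le2^{1-n}$ cover $\Sigma(U)\cap\overline B_1$. Cover the rest of $\Gamma(U)\cap\overline B_1$ by finitely many balls $B_{r/4}(z)$ such that a rotation of $U_{z,r}$ is $\e/2$-flat, with $\e$ as in Corollary \ref{c:scales}.

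For large $k$, the two families cover $\Gamma(U_k)\cap\overline B_1$. In each ball of the second family, $\Gamma(U_k)$ is a Lipschitz graph whose measure is bounded independently of $k$. We double those balls of the first family that meet $\Gamma(U_k)\cap\overline B_1$ and recenter them on that set. This contradicts the choice of $U_k$ and proves the claim.

Now apply the claim to each $U_{z_i,r_i}$ and iterate. The balls of the $j$th generation satisfy $\sum r^{n-1}\le2^{-j}$, so the points covered by every generation form an $\cH^{n-1}$-null set. The remaining points have measure at most $C\sum_{j\ge0}2^{-j}$. Hence $\cH^{n-1}(\Gamma(U)\cap B_1)\le2C$, and the stated bound follows by scaling and covering.
\end{proof}

\end{document}
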